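\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Poisson}{Poisson}
\DeclareMathOperator{\Binomial}{Binomial}
\DeclareMathOperator{\Multinomial}{Multinomial}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dTV}{d_{TV}}
\newcommand{\RP}{\mathcal{R}_{\mathcal{P}}}
\newcommand{\RM}{\mathcal{R}_{\mathcal{M}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A short proof of the local sup norm testing rates\\ for Poisson and multinomial counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kotekal, Chhor and Gao determined the local minimax separation rates for testing a Poisson vector or a multinomial distribution in sup norm. We give a short, self-contained proof of both rates, for every null, sample size and error level. The lower bounds come from one Fano-type inequality: if \(k\) alternatives have nonpositively correlated likelihood ratios, and their Kullback--Leibler divergences from the null are small compared with \(\log(2k)\), then their mixture is close to the null. The inequality applies directly in both models, so the proof needs no Poissonization, no reduction to equal variances, and no split into subgaussian and subpoissonian regimes. The argument also gives the sharp asymptotic constants under weaker assumptions.
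\end{abstract}

\section{Introduction}

Suppose counts are recorded in \(p\) categories, and we wish to know whether any one category departs from a reference model. The smallest detectable departure depends on the whole reference model. Kotekal, Chhor and Gao \cite{KCG} found this dependence in two settings, and the purpose of this paper is to prove their result more simply.

In the Poisson setting, \(X \sim P_\lambda = \bigotimes_{j=1}^p \Poisson(\lambda_j)\) with \(\lambda \in [0,\infty)^p\). Given \(\mu_1 \geq \dots \geq \mu_p > 0\), the problem is
\begin{equation}\label{problem:poisson}
H_0 : \lambda = \mu \qquad \text{versus} \qquad H_1 : \|\lambda - \mu\|_\infty \geq \varepsilon.
\end{equation}
In the multinomial setting, \(X \sim P_q = \Multinomial(n,q)\), where \(q\) is a probability vector on \(p \geq 2\) categories. Given a probability vector with \(q_0(1) \geq \dots \geq q_0(p) \geq 0\), the problem is
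\begin{equation}\label{problem:multinomial}
H_0 : q = q_0 \qquad \text{versus} \qquad H_1 : \|q - q_0\|_\infty \geq \varepsilon.
\end{equation}
The risk of a test is its Type I error plus the supremum of its Type II errors over \(H_1\). The infimum of the risk over all tests is denoted \(\RP(\varepsilon,\mu)\) for (\ref{problem:poisson}) and \(\RM(\varepsilon,n,q_0)\) for (\ref{problem:multinomial}). Both are nonincreasing in \(\varepsilon\).

\begin{definition}
The local minimax separation rates at level \(\eta \in (0,1)\) are
\[
\varepsilon^*_{\mathcal P}(\mu,\eta) = \inf\{\varepsilon > 0 : \RP(\varepsilon,\mu) \leq \eta\}, \qquad
\varepsilon^*_{\mathcal M}(n,q_0,\eta) = \inf\{\varepsilon > 0 : \RM(\varepsilon,n,q_0) \leq \eta\}.
\]
\end{definition}

\subsection{Related work}

Local rates for discrete distributions were obtained by Valiant and Valiant \cite{VV} in \(\ell_1\), and by Chhor and Carpentier \cite{CC} in \(\ell_t\) for \(1 \leq t \leq 2\). For the sup norm, Chhor, Mukherjee and Sen \cite{CMS} treat heteroskedastic Gaussians, and \cite{CK,BV} study the largest deviation among heterogeneous binomials.

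The closest work is \cite{KCG}, which contains the only earlier proof of Theorem \ref{thm:main} that we know. Most of its effort goes into the lower bounds. In the Poisson model, the null is flattened to a homoskedastic one, both hypotheses are conditioned on an event bounding the largest count, and the resulting \(\chi^2\) divergence is estimated in three cases. In the multinomial model, the sample is also Poissonized, and the mass added to one category is taken from a random set of other categories. The size of that set must be tuned, and the overlap of two such sets controlled. We keep several elementary ingredients of \cite{KCG}: the maximum test, its analysis through the inequalities of Bennett and Chebyshev, the one-spike prior in the Poisson model, and, with small changes, the two-point alternatives.

Our main tool, Lemma \ref{lemma:mixture}, also draws on earlier ideas. Truncating an average of likelihood ratios is classical in minimax testing \cite{IS,DS}, and the clipping in the lemma is a form of truncation. Separating one component of a mixture from the cross terms, which are then handled through their means, is a device from channel resolvability; see Hayashi \cite[Lemma 2]{Hayashi}. Comparing divergences through a pointwise inequality between their integrands is the functional domination method described by Sason and Verd\'u \cite{SV}. The conclusion resembles Fano's inequality \cite[Chapter 2]{Tsybakov}, which concerns identifying the true alternative, whereas we need to rule out detecting it. We have not seen the lemma stated in this form.

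\subsection{Main contributions}

Let \(\Gamma(y) = \sqrt{y}\) for \(0 \leq y \leq 1\) and \(\Gamma(y) = y/\log(ey)\) for \(y > 1\). We give a new proof of the main result of \cite{KCG}.

\begin{theorem}[Kotekal, Chhor and Gao]\label{thm:main}
Let \(\eta \in (0,1)\). Up to factors depending only on \(\eta\),
\begin{align}
\varepsilon^*_{\mathcal P}(\mu,\eta) &\asymp 1 + \max_{1 \leq j \leq p} \mu_j \Gamma\left(\frac{\log(ej)}{\mu_j}\right), \label{rate:poisson}\\
\varepsilon^*_{\mathcal M}(n,q_0,\eta) &\asymp \frac1n + \sqrt{\frac{q_0(1)(1-q_0(1))}{n}} + \max_{1 \leq j < p} q_0(j+1)\,\Gamma\left(\frac{\log(ej)}{nq_0(j+1)}\right), \label{rate:multinomial}
\end{align}
where terms with \(q_0(j+1) = 0\) are read as zero.
\end{theorem}

Two observations shorten the proof. First, by Lemma \ref{lemma:mixture}, the Poisson lower bound requires only the Kullback--Leibler divergence of a single spike. This divergence equals the exponent in Bennett's inequality, so the lower and upper bounds match in all regimes at once. Second, rescaling a spiked Poisson mean to a probability vector does not increase the divergence, and it makes the likelihood ratios negatively correlated. The same lemma therefore handles the multinomial model.

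Sections \ref{section:poisson} and \ref{section:multinomial} state the upper and lower bounds and deduce Theorem \ref{thm:main}. The bounds are proved in Sections \ref{section:poisson_proofs} and \ref{section:multinomial_proofs}, using two routine facts verified in Appendix \ref{appendix:tools}. The sharp constants, which are not needed for Theorem \ref{thm:main}, are derived in Appendix \ref{appendix:constants}. No result of \cite{KCG} is used.

\subsection{Notation}

We write \(a \wedge b\) and \(a \vee b\) for the minimum and maximum, \(x_+ = x \vee 0\), and \(e_j\) for the \(j\)th standard basis vector. If \(Q\) has likelihood ratio \(L\) with respect to \(P\), then \(\dTV(P,Q) = E_P(1-L)_+\) and \(\KL(Q\,\|\,P) = E_Q \log L = E_P(L\log L - L + 1)\). For sequences, \(a \sim b\) means \(a/b \to 1\).

\section{Testing rates in the Poisson model}\label{section:poisson}

For \(x \geq 0\) and \(v > 0\), let \(h(x) = (1+x)\log(1+x) - x\) and
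\[
H(v,x) = v\,h(x/v) = (v+x)\log(1+x/v) - x = \int_0^x \log(1+y/v)\,dy.
\]
The integral shows that \(H\) is nonincreasing in \(v\), and increasing and convex in \(x\), with \(H(v,0) = 0\). Hence \(H(v,\cdot)\) is superadditive, and \(H(v,cx) \leq cH(v,x)\) for \(0 \leq c \leq 1\), with the reverse inequality for \(c \geq 1\). Since the integrand is increasing and concave, and \(z/(1+z) \leq \log(1+z) \leq z\),
\begin{equation}\label{eqn:H}
\frac{x^2}{2(v+x)} \leq \frac{x}{2}\log\left(1+\frac xv\right) \leq H(v,x) \leq x\log\left(1+\frac xv\right) \leq \frac{x^2}{v}.
\end{equation}
Define
\begin{equation}\label{def:psi}
\psi = \psi(\mu) = \max_j \mu_j h^{-1}\left(\frac{\log(ej)}{\mu_j}\right),
\end{equation}
and let \(j^*\) attain the maximum. Equivalently,
\begin{equation}\label{eqn:psi}
H(\mu_j,\psi) \geq \log(ej) \text{ for all } j, \qquad H(\mu_{j^*},\psi) = \log(ej^*).
\end{equation}
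By convexity and the ordering of the \(\mu_j\), it follows that
\begin{equation}\label{eqn:spike}
H(\mu_j,c\psi) \leq cH(\mu_{j^*},\psi) = c\log(ej^*) \qquad \text{for } j \leq j^* \text{ and } 0 \leq c \leq 1.
\end{equation}
As \(\Gamma \leq h^{-1} \leq 8\Gamma\) (Lemma \ref{lemma:Gamma}), the claim (\ref{rate:poisson}) is that \(\varepsilon^*_{\mathcal P} \asymp 1+\psi\).

\subsection{Upper bound}

Put \(\sigma = 1+\sqrt{\mu_1}\). For \(\rho > 1\) and \(b \geq 1\), define
\begin{equation}\label{def:tau}
\tau = \rho\psi + b\sigma, \qquad C_\rho = 4 + 4\sum_{j=1}^\infty (ej)^{-\rho} + (1-1/\rho)^{-2}.
\end{equation}

\begin{proposition}\label{prop:poisson_upper}
At separation \(\rho\tau\), the test rejecting when \(\|X-\mu\|_\infty \geq \tau\) has risk at most \(C_\rho/b\).
\end{proposition}

Since \(1 \leq H(\mu_1,\psi) \leq \psi^2/\mu_1\), we have \(\sigma \leq 1+\psi\). Taking \(\rho = 2\) and \(b = C_2/\eta\) gives the upper bound in (\ref{rate:poisson}).

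\subsection{Lower bound}

The following lemma drives the lower bounds in both models. Here \(E_j\) denotes expectation under \(P_j\).

\begin{lemma}\label{lemma:mixture}
Let \(k \geq 1\), and let \(P_1,\dots,P_k\) be probability measures with densities \(L_1,\dots,L_k\) with respect to a probability measure \(P_0\). If \(E_0(L_iL_j) \leq 1\) whenever \(i \neq j\), then \(\bar P = \frac1k\sum_{j=1}^k P_j\) satisfies
\[
\dTV(P_0,\bar P)^2 \leq \frac{1}{k^2}\sum_{j=1}^k \big(E_j(L_j \wedge 2k) - 1\big) \leq \frac{4}{\log(2k)}\max_{1 \leq j \leq k}\KL(P_j\,\|\,P_0).
\]
\end{lemma}

Suppose also that \(P_0\) is the null and that \(P_1,\dots,P_k\) belong to the alternative. The worst Type II error is at least the average one, so every test has risk at least \(1-\dTV(P_0,\bar P)\). Since \(\log(ek) \leq \frac32\log(2k)\), the lemma yields
\begin{equation}\label{eqn:criterion}
\max_{1 \leq j \leq k}\KL(P_j\,\|\,P_0) \leq c\log(ek) \quad\Longrightarrow\quad \text{every test has risk at least } 1-\sqrt{6c}.
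\end{equation}
Adding \(c\psi\) to \(\mu_j\) produces a divergence of exactly \(H(\mu_j,c\psi)\). Thus (\ref{eqn:spike}) is the hypothesis of (\ref{eqn:criterion}) with \(k = j^*\), which leads to the following bound.

\begin{proposition}\label{prop:poisson_lower}
If \(0 < c \leq 1/6\), then \(\RP(c(1 \vee \psi),\mu) \geq 1-\sqrt{6c}\).
\end{proposition}

For \(c = (1-\eta)^2/7\) the right side exceeds \(\eta\), and the lower bound in (\ref{rate:poisson}) follows.

\subsection{Sharp constants}

When \(\psi\) dominates the fluctuation of any single count, it is the exact detection threshold.

\begin{theorem}\label{thm:poisson_constant}
Along any sequence of nulls with \(\psi/\sigma \to \infty\), the risk \(\RP(\xi\psi,\mu)\) tends to \(0\) for fixed \(\xi > 1\), and to \(1\) for fixed \(\xi \in (0,1)\).
\end{theorem}

This contains \cite[Theorem 3]{KCG}; see Appendix \ref{appendix:comparison}. That theorem covers a Gaussian regime and a Poisson regime, in which the ratio of the form \(\log(j^*)/\mu_{j^*}\) tends to \(0\) or to \(\infty\). Here the ratio is unrestricted.

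\section{Testing rates in the multinomial model}\label{section:multinomial}

In this model we set
\[
\mu_j = nq_0(j+1) \quad (1 \leq j < p), \qquad v_j = nq_0(j)(1-q_0(j)) \quad (1 \leq j \leq p), \qquad \sigma = 1+\sqrt{v_1}.
\]
The ordering of \(q_0\) gives
\begin{equation}\label{eqn:ordering}
\mu_j \leq \frac{n}{j+1}, \qquad v_j \leq v_1,
\end{equation}
the latter because \(v_1-v_j = n(q_0(1)-q_0(j))(1-q_0(1)-q_0(j))\). Define \(\psi\) and \(j^*\) by (\ref{def:psi}), using only the indices with \(\mu_j > 0\). Then (\ref{eqn:psi}) and (\ref{eqn:spike}) hold for those indices. If there are none, put \(\psi = 0\). The claim (\ref{rate:multinomial}) is that \(\varepsilon^*_{\mathcal M} \asymp (\sigma+\psi)/n\).

\subsection{Upper bound}

Let \(\tau\) and \(C_\rho\) again be given by (\ref{def:tau}).

\begin{proposition}\label{prop:multinomial_upper}
At separation \(\rho\tau/n\), the test rejecting when \(\|X-nq_0\|_\infty \geq \tau\) has risk at most \(C_\rho/b\).
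\end{proposition}

Taking \(\rho = 2\) and \(b = C_2/\eta\) gives the upper bound in (\ref{rate:multinomial}).

\subsection{Lower bound}

To stay in the simplex, we add a spike to the mean vector and divide by the new total. For \(\delta > 0\) and each \(j\) with \(\mu_j > 0\), let
\begin{equation}\label{def:alternatives}
q^{(j)} = \frac{nq_0+\delta e_{j+1}}{n+\delta}.
\end{equation}
Renormalized bumps of this kind are familiar from scan statistics for densities \cite{RW}. The next lemma shows that they meet the hypotheses of Lemma \ref{lemma:mixture}, with divergence no larger than in the Poisson model.

\begin{lemma}\label{lemma:alternatives}
Let \(P_0 = P_{q_0}\), \(P_j = P_{q^{(j)}}\) and \(L_j = dP_j/dP_0\). Then
\[
\|q^{(j)}-q_0\|_\infty \geq \frac{j}{j+1}\cdot\frac{\delta}{n+\delta}, \qquad E_0(L_iL_j) \leq 1 \quad (i \neq j), \qquad \KL(P_j\,\|\,P_0) \leq H(\mu_j,\delta).
\]
\end{lemma}

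These alternatives account for the term \(\psi/n\). Each of the other two terms needs a single alternative.

\begin{proposition}\label{prop:multinomial_lower}
If \(0 < c \leq 1/6\), then \(\RM\left(\frac{c}{3n}(1 \vee \sqrt{v_1} \vee \psi),n,q_0\right) \geq 1-\sqrt{6c}\).
\end{proposition}

The choice \(c = (1-\eta)^2/7\) gives the lower bound in (\ref{rate:multinomial}). Theorem \ref{thm:main} therefore follows from Propositions \ref{prop:poisson_upper}--\ref{prop:multinomial_lower}.

\subsection{Sharp constants}

\begin{theorem}\label{thm:multinomial_constant}
Along any sequence of pairs \((n,q_0)\) with \(\psi/\sigma \to \infty\) and \(\psi/n \to 0\), the risk \(\RM(\xi\psi/n,n,q_0)\) tends to \(0\) for fixed \(\xi > 1\), and to \(1\) for fixed \(\xi \in (0,1)\).
\end{theorem}

This contains \cite[Theorem 6]{KCG}, again without the restriction to two regimes; see Appendix \ref{appendix:comparison}.

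\section{Discussion}

Without the clipping at \(2k\), the first inequality of Lemma \ref{lemma:mixture} is the ordinary second moment bound. For a Poisson spike of height \(\delta\) one has \(E_jL_j = \exp(\delta^2/\mu_j)\), so that bound reaches only \(\delta \asymp \sqrt{\mu_k\log(ek)}\). This is the obstacle pointed out in \cite{KCG}. After clipping, the second moment is dominated by the Kullback--Leibler divergence, and no tail probability has to be estimated.

The order of the steps matters in the multinomial model. We clip the likelihood ratio of the mixture first, and then keep the clipping only on the diagonal terms. The cross terms are left as the exact quantities \(E_0(L_iL_j)\), which factor over the \(n\) observations. For this reason, independence of the counts is never needed. Some condition on the cross terms is necessary, as the case \(P_1 = \dots = P_k\) shows. In particular, the lemma does not directly cover sparse priors with overlapping supports.

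\section{Proofs for the Poisson model}\label{section:poisson_proofs}

\subsection{Upper bound}

The following statement about one count serves both models.

\begin{lemma}\label{lemma:coordinate}
Let \(Y\) follow the model \(\Poisson(\theta)\) or the model \(\Binomial(n,\theta/n)\), and let \(v\) be its variance at \(\theta = \theta_0\). Suppose \(1+\sqrt v \leq \sigma\), and let \(\tau\) be as in (\ref{def:tau}).
\begin{enumerate}[label=(\roman*)]
\item If \(v > 0\), then \(P_{\theta_0}\{|Y-\theta_0| \geq \tau\} \leq \frac4b e^{-\rho H(v,\psi)}\). If \(v = 0\), this probability is zero.
\item If \(|\theta-\theta_0| \geq \rho\tau\), then \(P_\theta\{|Y-\theta_0| < \tau\} \leq \frac1b(1-1/\rho)^{-2}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(v+\sigma \leq \sigma^2\) and \(b \geq 1\), we have \((v+x)/x^2 \leq 1/b\) for all \(x \geq b\sigma\).

(i) The case \(v = 0\) is clear. Otherwise, superadditivity, convexity and (\ref{eqn:H}) give
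\[
H(v,\tau) \geq \rho H(v,\psi) + H(v,b\sigma) \geq \rho H(v,\psi) + b/2.
\]
Now apply Bennett's inequality (Lemma \ref{lemma:Bennett}) and \(2e^{-b/2} \leq 4/b\).

(ii) Put \(d = |\theta-\theta_0|\). In both models the variance is a \(1\)-Lipschitz function of the mean, so \(\Var_\theta(Y) \leq v+d\). On the event in question, \(|Y-\theta| > d-\tau \geq (1-1/\rho)d\). As \(d \geq b\sigma\), Chebyshev's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson_upper}]
By Lemma \ref{lemma:coordinate}(i), (\ref{eqn:psi}) and a union bound, the Type I error is at most \(\frac4b\sum_j (ej)^{-\rho}\). For the Type II error, apply Lemma \ref{lemma:coordinate}(ii) to a coordinate with \(|\lambda_j-\mu_j| \geq \rho\tau\).
\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of Lemma \ref{lemma:mixture}]
For \(M \geq 2\) and \(x \geq 0\), let \(g_M(x) = x(x \wedge M)-2x+1\). If a probability measure \(Q\) has density \(L\) with respect to \(P_0\), then
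\begin{equation}\label{eqn:g}
E_0\,g_M(L) = E_Q(L \wedge M)-1.
\end{equation}
Let \(\bar L = \frac1k\sum_j L_j\). Since \(g_2(x) = (x-1)^2 \wedge 1 \geq (1-x)_+^2\), Jensen's inequality and (\ref{eqn:g}) give
\[
\dTV(P_0,\bar P)^2 \leq E_0\,g_2(\bar L) = \frac1k\sum_{j=1}^k \big(E_j(\bar L \wedge 2)-1\big).
\]
For each \(j\), we have
\[
\bar L \wedge 2 \leq \frac1k(L_j \wedge 2k) + \frac1k\sum_{i \neq j}L_i,
\]
and \(E_jL_i = E_0(L_iL_j) \leq 1\) for \(i \neq j\). Hence \(E_j(\bar L \wedge 2)-1 \leq \frac1k\big(E_j(L_j \wedge 2k)-1\big)\), which proves the first inequality.

For the second, put \(A = (M-1)/\log M\) and \(f(x) = 2A(x\log x-x+1)-g_M(x)\). This function is continuous on \([0,\infty)\), and
\[
\tfrac12 f'(x) =
\begin{cases}
A\log x-(x-1) & \text{if } 0 < x < M,\\
A\log x-(M-2)/2 & \text{if } x > M.
\end{cases}
\]
The first expression is concave and vanishes at \(1\) and \(M\), so it is nonpositive on \((0,1)\) and nonnegative on \((1,M)\). The second is positive, because \(A\log x > M-1\) for \(x > M\). Therefore \(f \geq f(1) = 0\). Taking \(M = 2k\) and using (\ref{eqn:g}),
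\[
E_j(L_j \wedge 2k)-1 = E_0\,g_{2k}(L_j) \leq 2A\,\KL(P_j\,\|\,P_0) \leq \frac{4k}{\log(2k)}\KL(P_j\,\|\,P_0). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson_lower}]
Let \(\delta = c\psi\), \(P_0 = P_\mu\), and \(P_j = P_{\mu+\delta e_j}\) for \(1 \leq j \leq j^*\). The likelihood ratios
\begin{equation}\label{eqn:L_poisson}
L_j = e^{-\delta}(1+\delta/\mu_j)^{X_j}
\end{equation}
are independent under \(P_0\), so \(E_0(L_iL_j) = 1\) for \(i \neq j\). Also \(E_j\log L_j = H(\mu_j,\delta) \leq c\log(ej^*)\) by (\ref{eqn:spike}). Thus (\ref{eqn:criterion}) gives \(\RP(c\psi,\mu) \geq 1-\sqrt{6c}\).

Next, adding an independent \(\Poisson(c)\) variable to \(X_1\) turns \(P_\mu\) into \(P_{\mu+ce_1}\), and it alters the data with probability at most \(c\). So \(\RP(c,\mu) \geq 1-c \geq 1-\sqrt{6c}\).
\end{proof}

\section{Proofs for the multinomial model}\label{section:multinomial_proofs}

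\subsection{Upper bound}

\begin{proof}[Proof of Proposition \ref{prop:multinomial_upper}]
By (\ref{eqn:ordering}), Lemma \ref{lemma:coordinate} applies to every count. In the union bound for the Type I error, \(X_1\) contributes at most \(4/b\). The count \(X_{j+1}\) contributes at most \(\frac4b(ej)^{-\rho}\), by \(v_{j+1} \leq \mu_j\) and (\ref{eqn:psi}). For the Type II error, apply Lemma \ref{lemma:coordinate}(ii) to a coordinate with \(|nq(j)-nq_0(j)| \geq \rho\tau\).
\end{proof}

\subsection{Lower bound}

We regard \(X\) as the histogram of \(n\) independent draws from \(q\). Its likelihood ratio is the product of the likelihood ratios of the draws.

\begin{proof}[Proof of Lemma \ref{lemma:alternatives}]
Coordinate \(j+1\) of \(q^{(j)}-q_0\) equals \((1-\mu_j/n)\,\delta/(n+\delta)\), so the first claim follows from (\ref{eqn:ordering}).

Put \(s = \delta/n\). One draw \(Z\) has likelihood ratio \(\big(1+\frac{\delta}{\mu_j}\mathbf 1\{Z = j+1\}\big)/(1+s)\). For \(i \neq j\), the events \(\{Z = i+1\}\) and \(\{Z = j+1\}\) are disjoint, with null probabilities \(\mu_i/n\) and \(\mu_j/n\). Hence
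\[
E_0(L_iL_j) = \left(\frac{1+2s}{(1+s)^2}\right)^n \leq 1.
\]
Finally,
\begin{equation}\label{eqn:L_multinomial}
L_j = (1+s)^{-n}(1+\delta/\mu_j)^{X_{j+1}}
\end{equation}
and \(E_jX_{j+1} = (\mu_j+\delta)/(1+s)\), so
\[
E_j\log L_j = \frac{(\mu_j+\delta)\log(1+\delta/\mu_j)-(n+\delta)\log(1+\delta/n)}{1+s} = \frac{H(\mu_j,\delta)-H(n,\delta)}{1+s} \leq H(\mu_j,\delta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:multinomial_lower}]
It suffices to prove the bound with the maximum replaced by each of its nonzero terms.

\emph{The term \(\psi\).} By (\ref{eqn:H}) and (\ref{eqn:ordering}), \(H(\mu_{j^*},3n) \geq \frac{3n}{2}\log(1+3j^*) \geq \log(ej^*)\), so \(\psi \leq 3n\). Use (\ref{def:alternatives}) with \(\delta = c\psi \leq n/2\) and \(1 \leq j \leq j^*\). By Lemma \ref{lemma:alternatives} and (\ref{eqn:spike}), these alternatives have separation at least \(c\psi/(3n)\), and (\ref{eqn:criterion}) applies with \(k = j^*\).

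\emph{The term \(\sqrt{v_1}\).} Let \(a = q_0(1) \in (0,1)\) and \(t = \sqrt{ca(1-a)/n}\). As \(t \leq 1/2\), at least one of \(a \pm t\) lies in \([0,1]\); call it \(a'\). Set \(q(1) = a'\) and \(q(j) = q_0(j)(1-a')/(1-a)\) for \(j \geq 2\). The separation is at least \(t \geq c\sqrt{v_1}/n\), and \(\log x \leq x-1\) gives
\[
\KL(P_q\,\|\,P_{q_0}) \leq n\sum_{j :\, q_0(j) > 0}\frac{(q(j)-q_0(j))^2}{q_0(j)} = \frac{nt^2}{a(1-a)} = c.
\]
So (\ref{eqn:criterion}) applies with \(k = 1\).

\emph{The term \(1\).} Let \(q = (1-c/n)q_0+(c/n)e_2\). The separation is at least \(c/(2n)\), since \(q_0(2) \leq 1/2\). A sample from \(q\) arises from a sample from \(q_0\) by moving each draw to category \(2\) independently with probability \(c/n\). This alters the sample with probability at most \(c\), so every test has risk at least \(1-c \geq 1-\sqrt{6c}\).
\end{proof}

\appendix

\section{Sharp constants in both models}\label{appendix:constants}

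\subsection{Proof of Theorems \ref{thm:poisson_constant} and \ref{thm:multinomial_constant}}

Suppose \(\xi > 1\). Choose \(\rho > 1\) with \(\rho^2 < \xi\), and take \(b = \sqrt{\psi/\sigma} \to \infty\). Then \(\rho\tau = (\rho^2+o(1))\psi\), so Propositions \ref{prop:poisson_upper} and \ref{prop:multinomial_upper} show that the risk tends to zero.

Suppose \(\xi < 1\). In both models \(\mu_1 \leq 2\sigma^2\); in the multinomial model this follows from \(\mu_1 \leq 2v_2 \leq 2v_1\). Since \(\sigma \geq 1\) and \(\psi/\sigma \to \infty\), we have \(\psi \to \infty\) and, by (\ref{eqn:H}),
\begin{equation}\label{eqn:jstar}
t := \log(ej^*) = H(\mu_{j^*},\psi) \geq \frac{\psi^2}{2(2\sigma^2+\psi)} \to \infty.
\end{equation}
Fix \(\xi < c < c' < 1\) and put \(\delta = c\psi\). Use the alternatives \(\mu+\delta e_j\) or (\ref{def:alternatives}), keeping only the \(k = \lceil j^*/2\rceil\) indices with \(j^*/2 < j \leq j^*\). Their separation is \(\delta\) in the Poisson model. In the multinomial model it is at least \((1-o(1))\delta/n\), by Lemma \ref{lemma:alternatives} and \(\psi/n \to 0\). So they eventually belong to \(H_1\).

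As before, \(E_0(L_iL_j) \leq 1\) for \(i \neq j\), and \(E_j\log L_j \leq H(\mu_j,\delta) \leq ct\). By (\ref{eqn:L_poisson}) and (\ref{eqn:L_multinomial}), \(\log L_j\) is an affine function of one count, with slope \(\ell_j = \log(1+\delta/\mu_j)\). Under \(P_j\), that count has variance at most \(\mu_j+\delta\). From (\ref{eqn:H}) we get \(\mu_j\ell_j \leq \delta\) and \(\delta\ell_j \leq 2H(\mu_j,\delta) \leq 2t\). Hence
\[
\Var_j(\log L_j) \leq (\mu_j+\delta)\ell_j^2 \leq 2t+\frac{4t^2}{\delta} = o(t^2),
\]
and Chebyshev's inequality gives \(\max_j P_j\{\log L_j > c't\} \to 0\). By the first inequality of Lemma \ref{lemma:mixture},
\[
\dTV(P_0,\bar P)^2 \leq \max_j \frac{E_j(L_j \wedge 2k)}{k} \leq \frac{(ej^*)^{c'}}{k} + 2\max_j P_j\{\log L_j > c't\} \to 0.
\]
The risk therefore tends to one. \qed

\subsection{Comparison with the earlier statements}\label{appendix:comparison}

The thresholds in \cite{KCG} are normalized differently. We check that the hypotheses there imply ours, and that the thresholds agree up to a factor \(1+o(1)\). This suffices because the risk is monotone in the separation.

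\emph{Poisson model.} Theorem 3 of \cite{KCG} uses the threshold \(\tilde\psi = \max_j \mu_jh^{-1}(t_j/\mu_j)\), where \(t_j = \log(ej\alpha_p\log^2(ej))\) and \(\alpha_p \to \infty\). Its hypotheses include \(\mu_p \geq 1\) and \(\log r/((\log\alpha_p)(\log\log r)) \to \infty\), where \(r\) attains this maximum. These force \(r \to \infty\) and \(t_r \sim \log(er)\). By concavity of \(h^{-1}\), eventually \(\psi \leq \tilde\psi \leq \psi\,t_r/\log(er)\), so \(\tilde\psi \sim \psi\). Moreover, \(\tilde\psi^2 \geq \mu_1t_1\) by (\ref{eqn:H}), and \(\sigma \leq 2\sqrt{\mu_1}\). As \(t_1 \to \infty\), we obtain \(\psi/\sigma \to \infty\).

\emph{Multinomial model.} Theorem 6 of \cite{KCG} uses the threshold \(\psi(\nu)/n'\), where \(n' = (1+n^{-1/3})n\) and \(\nu_j = (n'/n)\mu_j(1-\mu_j/n)\). Its hypotheses include \(n \to \infty\), \(q_0(p) \geq 1/n\) and \(\psi(\nu)/\sqrt{v_1} \to \infty\). For fixed \(y > 0\), the function \(u(v) = vh^{-1}(y/v)\) is nondecreasing because \(H(v,u(v)) = y\), while \(u(v)/v\) is decreasing. So \(u(v')/u(v)\) lies between \(1\) and \(v'/v\), and (\ref{eqn:ordering}) gives
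\[
(1-1/j^*)\,\psi \leq \psi(\nu) \leq (n'/n)\,\psi.
\]
Since \(v_1 \geq v_2 \geq 1/2\), the right inequality yields \(\psi/\sigma \to \infty\). Then \(j^* \to \infty\) by (\ref{eqn:jstar}), and so \(\psi(\nu)/n' \sim \psi/n\). Finally, \(p \leq n\) gives \(nh(\psi/n) = H(n,\psi) \leq H(\mu_{j^*},\psi) \leq \log(en)\), and hence \(\psi/n \to 0\).

\section{Auxiliary tools}\label{appendix:tools}

\begin{lemma}[Bennett's inequality \cite{Bennett}]\label{lemma:Bennett}
If \(Y\) is Poisson or binomial with variance \(v > 0\), then \(P\{|Y-EY| \geq x\} \leq 2e^{-H(v,x)}\) for all \(x \geq 0\).
\end{lemma}

\begin{proof}
For \(t \geq 0\) and \(|z| \leq 1\), the exponential series gives \(e^{tz}-1-tz \leq z^2(e^t-1-t)\). Applied to the centered Bernoulli summands of a binomial, this yields \(\log Ee^{\pm t(Y-EY)} \leq v(e^t-1-t)\). For a Poisson variable the left side equals \(v(e^{\pm t}-1 \mp t)\), so the same bound holds. Apply Markov's inequality with \(t = \log(1+x/v)\).
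\end{proof}

\begin{lemma}\label{lemma:Gamma}
For all \(y \geq 0\), we have \(\Gamma(y) \leq h^{-1}(y) \leq 8\Gamma(y)\).
\end{lemma}

\begin{proof}
Let \(x = \Gamma(y)\). Since \(h(8x) \geq 8h(x)\), it suffices to show \(y/8 \leq h(x) \leq y\). For \(y \leq 1\), this follows from the outer bounds in (\ref{eqn:H}) with \(v = 1\). For \(y > 1\), we have \(1 \leq \log(ey) \leq 2\sqrt y\), so \(\sqrt y/2 \leq x \leq y\) and
\[
(ey)^{1/4} \leq 2\sqrt x \leq 1+x \leq ey.
\]
Thus \(y/4 \leq x\log(1+x) \leq y\), and the inner bounds in (\ref{eqn:H}) finish the proof.
\end{proof}

\end{document}
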